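\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\PM}{\mathrm{PM}}
\newcommand{\Th}{\mathbf{\Theta}}
\newcommand{\post}{\mathrm{post}}
\newcommand{\eps}{\varepsilon}

\title{On the local maxima of the core entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In degree two, the local maxima of Thurston's core entropy are the dyadic angles. Gao and Tiozzo raised the problem of locating them in higher degree. We prove that, in every degree, all angles of a strict local maximum land on cycles of period one or two, and that every local maximum is a limit of local maxima of this kind. We characterize the strict local maxima on each stratum, and show that neither the period two nor the passage to a limit can be avoided. The main tool is Thurston's entropy algorithm, applied to all pairs of angles at once.

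\smallskip
\noindent{\bf AMS(2020) Subject Classification}: 37B40, 37F10, 37F20.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background of the problem}

The core entropy of a postcritically finite polynomial is the topological entropy of its action on the Hubbard tree. W.~Thurston proposed to compute it from a matrix indexed by pairs of postcritical angles \cite{T+}, and Gao \cite{G} proved that this algorithm is correct in every degree. Its input is a collection of angles of the following kind.

Let $d\ge2$, $\T=\mathbb R/\mathbb Z$ and $\tau(x)=dx$. A \emph{primitive major} of degree $d$ is a collection $\Th=\{\Theta_1,\dots,\Theta_s\}$ of finite subsets of $\T$, with pairwise disjoint convex hulls in the closed disk, such that $\#\Theta_k\ge2$, each $\tau(\Theta_k)$ is one point $\theta_k$, and $\sum_k(\#\Theta_k-1)=d-1$. We call the $\Theta_k$ \emph{leaves}, their points \emph{vertices}, and the $\theta_k$ \emph{values}. The space $\PM(d)$ of primitive majors is divided into \emph{strata} by the cardinalities of the leaves. The values are local coordinates on each stratum, and the stratum with $s=d-1$ is open. Tiozzo \cite{Ti2} for $d=2$, and Gao and Tiozzo \cite{GT} in general, proved that the core entropy extends to a continuous function $h:\PM(d)\to[0,\log d]$.

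For $d=2$, Tiozzo made a conjecture on the maxima of $h$ \cite{Ti1}. After partial results of Jung \cite{J}, it was proved by a surgery based on the veins of the Mandelbrot set.

\medskip
\noindent{\bf Theorem} (Dudko--Schleicher \cite{DS}). {\it For $d=2$, the local maxima of $h$ are exactly the dyadic angles, and all of them are strict.}
\medskip

For $d\ge3$, Gao and Tiozzo list the location of the local maxima as an open problem, and expect them to occur at dyadic angles \cite[Section 1.4]{GT}. The results known to us concern only the largest value on a stratum. Building on work of Alsed\`a and Fagella \cite{AF}, Kewarth \cite{K} showed that $h$ has $d-1$ global maxima, some of which involve a cycle of period two when $d$ is odd. He also showed that the maxima on the unicritical stratum form a Cantor set for $d\geq 3$.

\subsection{The results of this article}

\begin{definition}[special]
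An angle is \emph{special} if some iterate of $\tau$ maps it to a point of period one or two, that is, if it has the form $j/(d^n(d^2-1))$. A leaf, or a primitive major, is \emph{special} if all its vertices are.
\end{definition}

\begin{theorem}\label{main}
Let $d\ge2$ and $\Th\in\PM(d)$. Every neighborhood of $\Th$ in its stratum contains a special $\Th'$ with $h(\Th')\ge h(\Th)$. Consequently, the following hold for $h$ on $\PM(d)$, and also for its restriction to any stratum.
\begin{enumerate}
\item Every strict local maximum is special.
\item Every local maximum is a limit of special local maxima with the same entropy. In particular $e^h$ is an algebraic integer at every local maximum.
\end{enumerate}
\end{theorem}

We start from the idea on which \cite{G} rests: the Hubbard tree is replaced by a complete graph on angles, whose edges are subdivided by the leaves that they cross. If we take all angles as vertices, the algorithm becomes an operator $A_\Th$ on a space of functions on $\T^2$ which does not depend on $\Th$. An eigenvector for one major can then be tested against the operator of another, however different the two trees are.

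When $h>0$, the non-negative leading eigenvectors $\rho$ turn out to be tree-like pseudometrics on $\T$. We call them \emph{eigenmetrics}, and write $E(\rho)$ for the set of endpoints of their diameters. The test shows that the entropy grows when a value is pushed farther out in the tree. At a local maximum each value must therefore land on $E(\rho)$, unless its leaf is \emph{free}, which means roughly that a subsystem of full entropy never crosses it (Definition \ref{def-free}). The bound two on the period comes from the two ends of a diameter. The same argument decides which special majors are strict maxima.

\begin{theorem}\label{criterion}
A primitive major is a strict local maximum of $h$ on its stratum if and only if its entropy is positive, none of its leaves is free, and it has an eigenmetric $\rho$ such that the orbit of each value avoids the vertices and contains an isolated point of $E(\rho)$.
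\end{theorem}

On the open stratum this characterizes the strict local maxima of $h$ on $\PM(d)$. Our last result shows that Theorem \ref{main} is sharp, and that the quadratic statement does not extend literally.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item For every $d$ there is a non-empty open subset of $\PM(d)$ in which the strict local maxima are dense, and all their angles land on fixed points. For odd $d$ there is another one in which they are dense, and all their angles land on a cycle of exact period two.
\item For every $d\ge3$, the function $h$ has uncountably many local maxima on $\PM(d)$. In particular some of them have irrational angles.
\end{enumerate}
\end{theorem}

Besides the algorithm, we borrow the labelled pairs of \cite{Ti2,GT}. Eigenmetrics are a version of the constant slope models of \cite{MT,BC}, and pushing a value to a farthest point is analogous both to the surgery of \cite{DS} and to policy improvement in dynamic programming.

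Section 2 extends the algorithm to all pairs of angles, and Section 3 studies the eigenmetrics. Section 4 describes the effect of rotating a leaf. Theorem \ref{main} is proved in Section 5, and Theorems \ref{criterion} and \ref{sharp} in Section 6.

\section{Thurston's algorithm on all pairs of angles}

\subsection{The partition induced by a primitive major}

The hulls of the leaves cut the disk into $d$ regions. Their closures meet $\T$ in sets $I_1,\dots,I_d$, each a finite union of closed arcs of total length $1/d$ \cite[Section 4.2]{G}. The two ends of a component of $\T\setminus I_j$ lie in one leaf. Hence there is a continuous monotone map $p_j:\T\to\T$ of degree one which equals $\tau$ on $I_j$ and is constant on each component of $\T\setminus I_j$. The closures of these components are its only non-trivial fibers.

For a word $w=j_1\dots j_n$ put $p_w=p_{j_n}\circ\dots\circ p_{j_1}$, and let $I_w$ be the set of points near which $p_w$ is not constant. The sets $I_w$ with $|w|=n$ are finite unions of closed arcs and cover $\T$. We have $p_w=\tau^n$ on $I_w$, and $\tau^n(I_w)=\T$.

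Call $x$ a \emph{cut point of order $i\ge1$} if $\tau^{i-1}x$ is a vertex. An arc with no cut point of order at most $n$ in its interior lies in a single $I_w$ with $|w|=n$. An open arc of length $d^{-i}$ contains at most $s$ cut points of order $i$, since $\tau^i$ maps them injectively to values.

\begin{lemma}\label{fibers}
If $w\ne w'$ have the same length, then $\T$ is the union of a fiber of $p_w$ and a fiber of $p_{w'}$. In particular $p_{w'}$ is constant on $I_w$.
\end{lemma}

\begin{proof}
For letters $j\ne j'$, the set $I_{j'}$ lies in the closure of one component of $\T\setminus I_j$. The map $p_j$ is constant on this arc, and $p_{j'}$ is constant on the complementary arc. For words, apply this to the first letters that differ and pull back by the common prefix. The last assertion follows because a fiber of $p_w$ meets $I_w$ in a finite set.
\end{proof}

\subsection{The operator}\label{operator}

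A leaf $\Theta_k$ \emph{separates} $x,y$ if they lie in different components of $\T\setminus\Theta_k$. Let $\Theta_{k_1},\dots,\Theta_{k_p}$ be the separating leaves, in order from $x$ to $y$. The \emph{children} of $(x,y)$ are the pairs of consecutive entries of the list
\[
\tau x,\ \theta_{k_1},\ \dots,\ \theta_{k_p},\ \tau y .
\]
If $\Theta_k$ separates $x,y$, we call the entries $u,v$ just before and after $\theta_k$ its \emph{neighbors}. They equal $p_i(x)$ and $p_j(y)$, where $I_i,I_j$ are adjacent to $\Theta_k$ on the sides of $x$ and $y$. So they differ from $\theta_k$, and they stay away from $\theta_k$ as long as $x,y$ stay away from $\Theta_k$. In particular a child on the diagonal is always an only child.

Let $\mathcal B$ be the space of bounded symmetric functions on $\T^2$ that vanish on the diagonal. For $F\in\mathcal B$, let $AF(x,y)=A_\Th F(x,y)$ be the sum of $F$ over the children of $(x,y)$. This is the transpose of the map in Thurston's algorithm. If the open chord $xy$ meets the $j$-th region, then $(p_jx,p_jy)$ is the corresponding child, and otherwise $p_jx=p_jy$. Therefore
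\begin{equation}\label{An}
A^nF(x,y)=\sum_{|w|=n}F(p_wx,p_wy).
\end{equation}
In particular $A$ preserves pseudometrics. Counting cut points, we also get
\begin{equation}\label{short}
|A^nF(x,y)|\le(sn+1)\sup|F|\qquad\text{if }\operatorname{dist}(x,y)\le d^{-n}.
\end{equation}
Let $\chi\in\mathcal B$ be equal to $1$ off the diagonal. We write $\lambda=\lambda(\Th)=\lim(\sup A^n\chi)^{1/n}\in[1,d]$ for the spectral radius of $A$.

\subsection{Labelled pairs and weights}

A \emph{label} is a symbol $\alpha=(k,i)$ with $1\le k\le s$ and \emph{age} $i\ge0$. Its \emph{position} is $x_\alpha=\tau^i\theta_k$, and $\post(\Th)$ is the set of all positions. Put $\alpha^+=(k,i+1)$. The children of a pair of labels $(\alpha,\beta)$ are the pairs of consecutive entries of
\[
\alpha^+,\ (k_1,0),\ \dots,\ (k_p,0),\ \beta^+,
\]
where $\Theta_{k_1},\dots,\Theta_{k_p}$ are the leaves separating $x_\alpha$ from $x_\beta$, in order. Join each unordered pair of labels to its children, and let $C_n$ be the number of closed paths of length $n$ in the resulting directed graph.

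\begin{theorem}[Gao--Tiozzo \cite{GT}]\label{GT}
The function $h$ is continuous on $\PM(d)$, and $e^{h(\Th)}=\max\{1,\limsup C_n^{1/n}\}$. If all angles of $\Th$ are rational, this is the leading eigenvalue of the integer matrix in Thurston's algorithm.
\end{theorem}

\begin{definition}[weight]
A \emph{weight} of $\Th$ is a symmetric probability measure $m$ on the ordered pairs of labels such that $\lambda m(\omega)$ is the sum of $m$ over the parents of $\omega$, for every $\omega$.
\end{definition}

A pair whose first label has age $i+1$ can only be the first child of a pair whose first label has age $i$. So a weight satisfies
\begin{equation}\label{tight}
m\{\text{the first label has age}\ge i\}=\lambda^{-i}.
\end{equation}
For $F\in\mathcal B$ we write $m(F)=\sum m(\alpha,\beta)F(x_\alpha,x_\beta)$. Then $m(AF)=\lambda m(F)$.

\begin{proposition}\label{weights}
We have $h(\Th)=\log\lambda(\Th)$. If $\lambda>1$, then $\Th$ has a weight.
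\end{proposition}

\begin{proof}
Let $K_n=\sup A^n\chi$, and let $N_n$ be the largest number of $n$-th descendants of a pair of labels. Each $n$-th descendant of $(x,y)$, except the first and the last, comes from a postcritical pair that split off the first or last descendant at some step. Hence $K_n\le2+2d\sum_{j<n}N_j$. Since a diagonal child is an only child, $N_n\le1+\sum_{j\le n}K_j$. As $N_n$ is submultiplicative, $N_n^{1/n}\to\lambda$.

Along a closed path of length $n$, traversed twice, both labels must at some step be replaced by labels of age zero. So all ages on it are less than $2n$, and $C_n\le(2sn)^2N_n$. This gives $e^h\le\lambda$. From now on let $\lambda>1$.

For $0<z<1/\lambda$, let $Z(\omega)$ be the sum over $n\geq0$ of $z^n$ times the number of $n$-th descendants of $\omega$. If $Z\le K$ everywhere, then
\[
z\sum_{\omega'\text{ child of }\omega}Z(\omega')=Z(\omega)-1\le(1-1/K)Z(\omega),
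\]
and so $z\lambda\le1-1/K$. We can thus choose $\omega_z$ with $Z(\omega_z)\to\infty$ as $z\uparrow1/\lambda$. Give the mass $z^n/(2Z(\omega_z))$ to each $n$-th descendant of $\omega_z$ and of its reverse. In this probability measure, the pairs whose first label has age at least $i$ have mass at most $z^i+o(1)$. So a subsequence converges in $\ell^1$, and its limit $m$ is a weight.

It remains to show $e^h\ge\lambda$. Fix $N$ with $(N+1)^{1/N}<\lambda$, and let $Y$ be the finite set of pairs with both ages less than $N$. A path that avoids $Y$ is determined by its starting point and the steps at which it discards its older label (in a tie, call the first label older). Such steps are at least $N$ apart. So at most $(N+1)^{\lceil n/N\rceil}$ paths of length $n$ from a given pair avoid $Y$.

Consider the Markov chain on the support of $m$ which moves from $\omega$ to a parent $\omega'$ with probability $m(\omega')/(\lambda m(\omega))$. Started from $m$, it avoids $Y$ for $n$ steps with probability at most $\lambda^{-n}(N+1)^{\lceil n/N\rceil}\to0$. Hence it reaches $Y$ almost surely from every state, and some $\omega\in Y$ is recurrent. This says that $\sum_n\lambda^{-n}\#\{\text{closed paths of length $n$ at }\omega\}=\infty$. Therefore $\limsup C_n^{1/n}\ge\lambda$.
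\end{proof}

\section{Eigenmetrics and their diameters}

Throughout this section $\lambda=\lambda(\Th)>1$.

\subsection{Basic properties of eigenmetrics}

\begin{definition}[eigenmetric]
An \emph{eigenmetric} is a non-zero function $\rho\ge0$ in $\mathcal B$ with $A\rho=\lambda\rho$. It is \emph{extremal} if every eigenmetric bounded by $\rho$ is a multiple of $\rho$.
\end{definition}

\begin{proposition}\label{eigen}
Extremal eigenmetrics exist. Every eigenmetric is a continuous pseudometric, and for $x_1,x_2,x_3,x_4$ in cyclic order, not necessarily distinct,
\begin{equation}\label{ptolemy}
\rho(x_1,x_3)+\rho(x_2,x_4)=\max\{\rho(x_1,x_2)+\rho(x_3,x_4),\ \rho(x_1,x_4)+\rho(x_2,x_3)\}.
\end{equation}
Every arc has positive $\rho$-diameter.
\end{proposition}

\begin{proof}
Expand $\rho=\lambda^{-n}A^n\rho$ by \eqref{An}. By Lemma \ref{fibers}, at most one $p_w$ is injective on a given triple. So all but at most four terms vanish on the four points or are multiples of the cut metric of a partition of them into two cyclic intervals. By the same lemma, the partitions $x_1x_2|x_3x_4$ and $x_1x_4|x_2x_3$ do not both occur. The sum of these terms therefore satisfies \eqref{ptolemy}, and the remaining terms are $O(\lambda^{-n})$. This proves \eqref{ptolemy}. The case $x_3=x_4$ is the triangle inequality.

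By \eqref{short},
\begin{equation}\label{modulus}
\rho(x,y)\le(sn+1)\lambda^{-n}\sup\rho\qquad\text{if }\operatorname{dist}(x,y)\le d^{-n},
\end{equation}
so $\rho$ is continuous. The triangle inequality gives $\rho(\tau x,\tau y)\le\lambda\rho(x,y)$. Thus if an arc had diameter zero, then $\rho$ would vanish identically.

For existence, put $Z_z=\sum_nz^nA^n\chi$. As in Proposition \ref{weights}, $\sup Z_z\to\infty$ when $z\uparrow1/\lambda$. Any cluster point $\rho$ of $Z_z/\sup Z_z$ for pointwise convergence satisfies $A\rho=\lambda\rho$. Fix $n$ with $(sn+1)\lambda^{-n}<1/4$. By \eqref{short}, the pseudometric $Z_z$ is at most $\frac14\sup Z_z+O(1)$ on arcs of length $d^{-n}$. So its maximum on the finite set $(d^{-n}\mathbb Z/\mathbb Z)^2$ is at least $\frac12\sup Z_z-O(1)$, and $\rho\ne0$. Finally, by \eqref{modulus} the eigenmetrics with integral one form a compact convex subset of $C(\T^2)$. Its extreme points are extremal.
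\end{proof}

The maps $p_j$ and the number $\lambda$ vary continuously on a stratum. So \eqref{modulus} also shows that if $\Th'\to\Th$ in the stratum, then eigenmetrics of $\Th'$ with supremum one converge uniformly, along a subsequence, to an eigenmetric of $\Th$.

By \eqref{An} and Lemma \ref{fibers}, for $|w|=n$, $x,x'\in I_w$ and $y\in\T$ we have
\begin{equation}\label{similar}
\begin{aligned}
\rho(x,x')&=\lambda^{-n}\rho(\tau^nx,\tau^nx'),\\
\rho(y,x)-\rho(y,x')&=\lambda^{-n}\big(\rho(p_wy,\tau^nx)-\rho(p_wy,\tau^nx')\big).
\end{aligned}
\end{equation}

\begin{definition}[eigenmeasure, free leaf]\label{def-free}
An \emph{eigenmeasure} is a finite symmetric measure $m$ on $\T^2$, carried by a countable set, such that $m(\chi)>0$ and $m(AF)=\lambda m(F)$ for all $F\in\mathcal B$. A leaf is \emph{free} if some eigenmeasure gives no mass to the pairs that it separates.
\end{definition}

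\begin{lemma}\label{unique}
If $\rho$ is extremal, then the restrictions of all eigenmeasures to $\{\rho>0\}$ are non-negative multiples of one measure.
\end{lemma}

\begin{proof}
Let $\rho(x,y)>0$ and let $F$ be the indicator function of $\{(x,y),(y,x)\}$, so that $F\le C\rho$ for some $C$. A pointwise cluster point $\bar F$ of $\frac1N\sum_{n<N}\lambda^{-n}A^nF$ satisfies $A\bar F=\lambda\bar F$ and $0\le\bar F\le C\rho$. Hence $\bar F=\kappa\rho$ for a constant $\kappa$. An eigenmeasure $m$ is a summable family of atoms, so it is continuous for pointwise convergence on bounded sets. Thus $m(F)=m(\bar F)=\kappa\,m(\rho)$.
\end{proof}

\subsection{Limbs and tips}

Fix an eigenmetric $\rho$. A \emph{limb} is a closed arc $L$ whose ends $\ell\ne\ell'$ satisfy $\rho(\ell,\ell')=0$. Its \emph{size} is $\max_L\rho(\ell,\cdot)$, which is positive. By \eqref{ptolemy},
\begin{equation}\label{limb}
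\rho(y,x)=\rho(y,\ell)+\rho(\ell,x)\qquad\text{for }x\in L,\ y\notin\operatorname{int}L .
\end{equation}
A \emph{tip} is an angle $x$ such that $\rho(x,y)>0$ for all $y\ne x$. For a tip, $\rho(x,x_n)\to0$ implies $x_n\to x$. A vertex is never a tip.

\begin{lemma}\label{tips}
\begin{enumerate}
\item The image of a tip is a tip. A preimage of a tip is a tip or a vertex.
\item A tip is an interior point of arbitrarily short limbs.
\item If some value is not a tip, then every arc contains a limb.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first claim follows from \eqref{similar} and $\tau(I_j)=\T$. If $x$ is interior to $I_j$, $\tau x$ is a tip and $\rho(x,y)=0$, then \eqref{An} gives $p_jy=\tau x$. Hence $y=x$.

(2) The quotient of $\T$ by $\{\rho=0\}$ is a connected metric space satisfying the four-point condition. It is therefore a real tree \cite[Theorem 3.40]{E}. Let $x$ be a tip and $o\ne x$. Each of the two arcs from $x$ to $o$ projects onto a connected set, which contains the geodesic between the images of $x$ and $o$. An interior point of this geodesic thus has a preimage in each arc. These preimages tend to $x$ as the point tends to the image of $x$.

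(3) Suppose that a closed arc contains no limb. Take $n$ such that $\tau^n$ maps it onto $\T$, and divide it at its cut points of order at most $n$. By \eqref{similar}, all but finitely many points of $\T$ have a neighborhood containing no limb. By (2), the number $N$ of tips is finite. By Lemma \ref{diam}(1) below, whose proof uses only \eqref{ptolemy}, \eqref{similar} and \eqref{limb}, we have $N\ge2$. Part (1) gives $N\ge dN-\sum'\#\Theta_k$, where the sum is over the leaves whose value is a tip. Hence
\[
{\sum}'\#\Theta_k\ge2(d-1)\ge d-1+s=\sum_k\#\Theta_k ,
\]
and all values are tips.
\end{proof}

\subsection{The ends of the diameters}

Put
\[
D=\sup\rho,\quad e(x)=\max_y\rho(x,y),\quad \eps(x)=D-e(x),\quad E=E(\rho)=\{\eps=0\},
\]
and $\operatorname{Far}(y)=\{x:\rho(x,y)=e(y)\}$. A \emph{diameter} is a pair $(a,b)$ with $\rho(a,b)=D$. For any diameter and any $x,y$, the identity \eqref{ptolemy} implies
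\[
\rho(x,y)+D\le\max\{\rho(x,a)+\rho(y,b),\ \rho(x,b)+\rho(y,a)\}.
\]
It follows that
\begin{equation}\label{far}
e(y)=\max\{\rho(y,a),\rho(y,b)\}\qquad\text{and}\qquad e(y)-\rho(x,y)\ge\eps(x).
\end{equation}
In particular $\operatorname{Far}(y)\subset E$ for every $y$.

\begin{lemma}\label{diam}
\begin{enumerate}
\item The set $E$ is compact, has at least two points, consists of tips, and satisfies $\tau(E)\subset E$.
\item Some diameter $(a,b)$ satisfies $\tau\{a,b\}\subset\{a,b\}$.
\item The special angles in $E$ are dense in $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x\in E$, say $x\in\operatorname{Far}(y)$. If $x$ were not a tip, it would be an end of a limb not containing $y$ in its interior. By \eqref{limb} this limb would contain points farther from $y$ than $x$. If $x\in I_j$, then \eqref{similar} gives $\tau x\in\operatorname{Far}(p_jy)\subset E$. The other claims are clear.

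(2) Choose $i,j$ such that $I_i\times I_j$ contains a diameter. Then $i\ne j$, because $I_i$ has diameter $D/\lambda$. Let $u=p_i(I_j)$ and $v=p_j(I_i)$, which are points. On $I_i\times I_j$ we have
\[
\lambda\rho(x,y)=\rho(\tau x,u)+\rho(v,\tau y)+\text{const}.
\]
So the diameters in $I_i\times I_j$ form the product $X\times Y$, where $X=I_i\cap\tau^{-1}\operatorname{Far}(u)$ and $Y=I_j\cap\tau^{-1}\operatorname{Far}(v)$. By \eqref{far}, every pair in $X\times Y$ has a member in $\operatorname{Far}(u)$. Hence $\operatorname{Far}(u)$ contains $X$ or $Y$. The same holds for $\operatorname{Far}(v)$.

By (1), $\rho$ is a metric on the compact sets $X$ and $Y$. The maps $\tau:X\to\operatorname{Far}(u)$ and $\tau:Y\to\operatorname{Far}(v)$ are bijections that multiply $\rho$ by $\lambda$. We can thus define a contraction $(x,y)\mapsto(x',y')$ of $X\times Y$ by requiring each of $\tau x'$ and $\tau y'$ to equal a fixed coordinate of $(x,y)$. Its fixed point is the required diameter.

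(3) The angles $a,b$ in (2) are special. Let $x\in\operatorname{Far}(y)\cap I_w$ with $|w|=n$. Choose $x_n\in I_w$ such that $\tau^nx_n\in\{a,b\}\cap\operatorname{Far}(p_wy)$. By \eqref{similar}, $x_n\in\operatorname{Far}(y)$ and $\rho(x,x_n)\le\lambda^{-n}D$. So the $x_n$ are special points of $E$ that converge to $x$.
\end{proof}

\begin{lemma}\label{height}
Let $\theta$ be a tip with $\tau^n\theta\in E$, and let $V$ be a neighborhood of $\theta$. For $\theta'$ close enough to $\theta$ and all $y\notin V$,
\[
\rho(y,\theta')-\rho(y,\theta)=-\lambda^{-n}\eps(\tau^n\theta').
\]
Moreover $\eps\circ\tau=\lambda\eps$ on a neighborhood of $E$.
\end{lemma}

\begin{proof}
The orbit of $\theta$ consists of tips, so it avoids the vertices. Thus $\tau^n$ multiplies $\rho$ by $\lambda^n$ near $\theta$. Take a short limb $L\subset V$ around $\theta$, with an end $\ell$. Then $\tau^nL$ is a short limb around $\tau^n\theta$. Let $(a,b)$ be a diameter. For $\theta'\in L$ and each $c\in\{a,b\}$ with $\rho(c,\tau^n\theta)=D$, two applications of \eqref{limb} give
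\[
\rho(y,\theta')-\rho(y,\theta)=\rho(\ell,\theta')-\rho(\ell,\theta)=\lambda^{-n}\big(\rho(c,\tau^n\theta')-D\big).
\]
By \eqref{far} and continuity, $e(\tau^n\theta')=\rho(c,\tau^n\theta')$ for such a $c$ when $\theta'$ is close to $\theta$. This proves the formula. For the last claim, take $\theta\in E$ and compare the cases $n=0$ and $n=1$.
\end{proof}

\section{Rotating one leaf}

Fix $\Th$ with $\lambda>1$ and a leaf $\Theta_k$, and put $\theta=\theta_k$. For small $t$, let $\Th'$ be obtained by replacing $\Theta_k$ with $\Theta_k'=\Theta_k+t/d$, whose value is $\theta'=\theta+t$. Primes will always refer to $\Th'$. By continuity $\lambda'>1$. Let $J$ be the short closed arc between $\theta$ and $\theta'$. For a pseudometric $\rho\in\mathcal B$ put
\[
\Delta=A'\rho-A\rho,\qquad \delta=\max_J\rho(\theta,\cdot),\qquad g(y)=\rho(y,\theta')-\rho(y,\theta).
\]

\begin{lemma}\label{rotate}
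\begin{enumerate}
\item $|\Delta|\le4d\delta$.
\item If $\Theta_k$ does not separate $x,y$, then $\Delta(x,y)\ge0$.
\item If both $\Theta_k$ and $\Theta'_k$ separate $x,y$, then $\Delta(x,y)=g(u)+g(v)$, where $u,v$ are the neighbors.
\end{enumerate}
\end{lemma}

\begin{proof}
The points $p_jx$ and $p_j'x$ are either equal or both in $J$, which gives (1). The other leaves are crossed in the same order for $\Th$ and $\Th'$. In (2), the new list is the old one, possibly with $\theta'$ inserted, so the triangle inequality applies. In (3), the entry $\theta$ is replaced by $\theta'$.
\end{proof}

\begin{lemma}\label{free}
If $\Theta_k$ is free, then $\lambda'\ge\lambda$ for all small $t$.
\end{lemma}

\begin{proof}
Let $m$ be an eigenmeasure giving no mass to the pairs separated by $\Theta_k$. By Lemma \ref{rotate}(2), $m(A'F)\ge m(AF)=\lambda m(F)$ for every pseudometric $F\in\mathcal B$. Hence $m(A'^n\chi)\ge\lambda^nm(\chi)$.
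\end{proof}

If $\rho$ is an eigenmetric of $\Th$ and $m'$ is a weight of $\Th'$, then
\begin{equation}\label{compare}
m'(\Delta)=(\lambda'-\lambda)\,m'(\rho).
\end{equation}
So whenever $m'(\Delta)\ne0$, it has the sign of $\lambda'-\lambda$. To use this we let $t$ tend to zero. Call the labels $(k,i)$ \emph{moving}. A moving label of age $i$ has $x'_\alpha=x_\alpha+d^it$, and all other labels have $x'_\alpha=x_\alpha$.

\begin{lemma}\label{limit}
Let $t\to0$ along a sequence of constant sign, and choose weights $m'$ of $\Th'$. Along a subsequence, $m'$ converges in $\ell^1$ to a measure $m$ whose image under $(\alpha,\beta)\mapsto(x_\alpha,x_\beta)$ is an eigenmeasure of $\Th$.
\end{lemma}

\begin{proof}
Since $\lambda'\to\lambda>1$, a convergent subsequence exists by \eqref{tight}. For each pair of labels, its children with respect to $\Th'$ do not depend on $t$ once $t$ is small. The limit $m$ satisfies the equation of a weight for these children.

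These children can differ from those for $\Th$ only when a leaf having $x_\alpha$ or $x_\beta$ as a vertex is crossed in addition. In terms of the positions for $\Th$, this merely repeats the first or last entry of the list. Hence $m(AF)=\lambda m(F)$ for $F\in\mathcal B$.

Suppose that $m(\chi)=0$, so that $m$ charges only pairs with $x_\alpha=x_\beta$. Call a pair \emph{mixed} if exactly one of its labels is moving. If $x_\alpha=x_\beta$ and the pair is not mixed, then it is not separated for small $t$, because $d^i>1/d$. Its only child is not mixed. If it is mixed, only $\Theta'_k$ can separate it, and it has exactly one mixed child. The mass of the mixed pairs thus equals $\lambda$ times itself, so it is zero. The same argument then applies to the total mass, which is absurd.
\end{proof}

We denote the limit and its image by the same letter, and let $M$ be the mass of the pairs separated by $\Theta_k$. If $\Theta_k$ is not free, then $M>0$. By the $\ell^1$ convergence, uniformly bounded functions $G_t$ on the pairs of labels satisfy
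\begin{equation}\label{fatou}
\liminf m'(G_t)\ge m(\liminf G_t).
\end{equation}

\section{The proof of Theorem \ref{main}}

The proof has three steps. At a local maximum, the value of a leaf that is not free must be a tip. It must then land on $E$. Finally, it can slide along the preimage of $E$ to a special angle without loss of entropy.

In this section $\lambda>1$, $\rho$ is an extremal eigenmetric of $\Th$, and we keep the notation of Section 4. We say that $\Theta_k$ is \emph{optimal} if it is not free and $\lambda'\le\lambda$ for all small $t$.

\subsection{The value of an optimal leaf is a tip}

\begin{lemma}\label{scales}
Suppose that $\theta$ is not a tip. There is a constant $C$ such that, for infinitely many $n$, we have $\rho(\theta,\cdot)\le C\lambda^{-n}$ on $[\theta,\theta+d^{-n}]$, and the arc $R_n=(\theta+d^{-n-1},\theta+d^{-n})$ contains a limb of size at least $\lambda^{-n}/C$.
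\end{lemma}

\begin{proof}
Let $a_n$ be the number of cut points of order at most $n$ in $R_n$. Those of order $i$ are counted only if they lie in $(\theta,\theta+d^{-i})$, and then for at most one $n$. Hence $\sum_{n\le N}a_n\le sN$. The numbers $b_n=\sum_{j\ge0}\lambda^{-j}(a_{n+j}+1)$ therefore satisfy $\sum_{n\le N}b_n=O(N)$. So there is $C_1$ with $b_n\le C_1$ for infinitely many $n$. Take such an $n$.

By \eqref{similar}, each $R_j$ has diameter at most $(a_j+1)\lambda^{-j}D$. Summing over $j\ge n$ gives the first claim. Also, $R_n$ contains an arc without cut points of order at most $n$ whose image under $\tau^n$ has length at least $1/(2C_1)$. By Lemma \ref{tips}(3), there is a finite family of limbs, independent of $n$, such that every arc of this length contains one of them. Pull this limb back and use \eqref{similar}.
\end{proof}

\begin{proposition}\label{is-tip}
If $\Theta_k$ is optimal, then $\theta$ is a tip.
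\end{proposition}

\begin{proof}
Suppose not. We move $\theta$ in a direction that carries at most half of its neighbors, and then up a limb.

\smallskip
\emph{Step 1: the direction.} Let $S(x,y)$ be the first child of $(x,y)$. Call a pair with $x\ne y$ \emph{positive} if $\rho(x,\cdot)>0$ on the counterclockwise arc $(x,y]$, and \emph{negative} if this holds on the clockwise arc.

We claim that $S$ preserves both properties. Let $(x,y)$ be positive, and let $I_j$ contain the points just after $x$. For $y_1\in(x,y]$ there is $y_2\in I_j\cap(x,y_1]$ with $p_jy_2=p_jy_1$. Then $\rho(\tau x,p_jy_1)=\lambda\rho(x,y_2)>0$. In particular
\begin{equation}\label{germ}
p_jy\ne\tau x ,
\end{equation}
so $S(x,y)=(\tau x,p_jy)$, and this pair is positive. The negative case is symmetric.

Let $B^+$ and $B^-$ be the possibly empty sets of $y$ for which $(\theta,y)$ is positive, respectively negative. They are disjoint because $\theta$ is not a tip. Put
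\[
U^\pm=\{y:\ S^n(\theta,y)\in\{\theta\}\times B^\pm\text{ for some }n\ge0\}.
\]
By the claim, $U^+\cap U^-=\emptyset$. Since $\rho\circ S\le\lambda\rho$, we have $\rho(\theta,\cdot)>0$ on $U^\pm$.

For an eigenmeasure $m$, let $M$ be the mass of the pairs separated by $\Theta_k$, and let $M^\pm$ be the mass of those whose neighbor $v$ lies in $U^\pm$. By symmetry, the neighbor $u$ gives the same numbers. All pairs counted in $M^\pm$ lie in $\{\rho>0\}$. By Lemma \ref{unique}, one of the inequalities $M^+\le M^-$ and $M^-\le M^+$ holds for all eigenmeasures at once. Reversing the orientation of $\T$ if necessary, we may assume that
\begin{equation}\label{half}
2M^+\le M\qquad\text{for every eigenmeasure.}
\end{equation}

\smallskip
\emph{Step 2: the new value.} Let $n\to\infty$ through the integers of Lemma \ref{scales}. Let $L\subset R_n$ be the limb given there, with an end $\ell$ and size $\sigma$. Choose $\theta'=\theta+t\in L$ with $\rho(\ell,\theta')=\sigma$, and put $r=\rho(\theta,\ell)$. Then $\rho(\theta,\theta')=r+\sigma$, and the ratios $r/\sigma$ and $\delta/\sigma$ are bounded. Passing to a subsequence, we assume that $r/\sigma\to\kappa$ and that $m'\to m$ as in Lemma \ref{limit}.

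By \eqref{limb},
\begin{equation}\label{loss}
g(y)\ge\sigma-r\qquad\text{for all }y\notin L .
\end{equation}
This applies to $y=\theta+d^it$ for fixed $i\ge1$ and small $t$, since $d^it>d^{-n}$. If $y\ne\theta$ and $y\notin B^+$, then there is a limb $[\theta,\ell']\subset[\theta,y]$. Hence, for points $y'\ge y$ that tend to $y$ with $t$,
\begin{equation}\label{gain}
g(y')=\sigma+r\qquad\text{for small }t.
\end{equation}

\smallskip
\emph{Step 3: a correction term.} This step matters only when $\theta$ is periodic. A pair of labels $(\alpha,\beta)$ has two \emph{ends}. The end at $\alpha$ is \emph{pending} if $\alpha$ is moving, and $(x_\alpha,x_\beta)$ is not positive but is mapped into $\{\theta\}\times B^+$ by an iterate of $S$. For the end at $\beta$ we use $(x_\beta,x_\alpha)$ in the same way. A pair with $x_\alpha=x_\beta$ has no pending end.

Let $\psi$ be the number of pending ends of a pair, and let $A'\psi$ be the sum of $\psi$ over its children for $\Th'$. Put
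\[
G(\alpha,\beta)=\Delta(x'_\alpha,x'_\beta)-2r\,(A'\psi-\psi)(\alpha,\beta).
\]
Then $G/\sigma$ is uniformly bounded. Since $m'(A'\psi)=\lambda'm'(\psi)\ge m'(\psi)$, we have $m'(\Delta)\ge m'(G)$.

\smallskip
\emph{Step 4: the estimate of $G$.} Fix $(\alpha,\beta)$ and let $t$ be small. The ends of its children that can be pending are the two \emph{outer} ends, at $\alpha^+$ and $\beta^+$, and, if $\Theta'_k$ is crossed, the two \emph{new} ends at $(k,0)$. The positions for $\Th$ of the first child are either equal or given by $S(x_\alpha,x_\beta)$. Since $S$ preserves positivity, the end at $\alpha^+$ can be pending only if the end at $\alpha$ is. The same holds for $\beta$.

Neither $x'_\alpha$ nor $x'_\beta$ lies in an arc $(x,x+t/d]$ with $x\in\Theta_k$. So if $\Theta'_k$ does not separate them, then neither does $\Theta_k$. In that case $\Delta=0$ and $G\ge0$. Assume now that $\Theta'_k$ separates them. Let $u',v'$ be the neighbors. They converge, weakly from the right, to limits $u,v$. The new ends correspond to $(\theta,u)$ and $(\theta,v)$. Up to symmetry there are four cases.

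(a) \emph{$x_\alpha,x_\beta\notin\Theta_k$.} This case occurs exactly when $\Theta_k$ separates $x_\alpha,x_\beta$. Here $u,v\ne\theta$ and $\Delta=g(u')+g(v')$. The new end $(\theta,y)$ is pending exactly when $y\in U^+\setminus B^+$. By \eqref{loss} and \eqref{gain},
\[
G\ge\sum_{y=u,v}\big(\sigma+r-2r\,\mathbf 1_{U^+}(y)\big).
\]

(b) \emph{$x_\alpha\in\Theta_k$, $x_\beta\notin\Theta_k$, and $\alpha$ is not moving.} Here $u=\theta\ne v$, and $\Delta=\rho(\theta,\theta')+g(v')\ge0$. Only the new end $(\theta,v)$ can be pending. If it is, then $v\notin B^+$ and $\Delta=2(r+\sigma)$. So $G\ge0$.

(c) \emph{$x_\alpha\in\Theta_k$, $x_\beta\notin\Theta_k$, and $\alpha$ is moving.} Here $u'=\theta+d^it$ with $i\ge1$, and $(\theta,v)=S(x_\alpha,x_\beta)$ with $v\neq\theta$. Both $\Theta_k$ and $\Theta'_k$ separate $x'_\alpha,x'_\beta$, so $\Delta\ge\sigma-r+g(v')$. The first child has no pending end.

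If $v\notin B^+$, then $\Delta\ge2\sigma$. The new end $(\theta,v)$ is pending only if the end at $\alpha$ is, so $A'\psi-\psi\le0$ and $G\ge0$.

If $v\in B^+$, then $\Delta\ge2\sigma-2r$ and no new end is pending. The pair $(x_\alpha,x_\beta)$ is not positive. Indeed, \eqref{germ} would otherwise place $x_\beta$ in the component of $\T\setminus\Theta_k$ that follows $x_\alpha$, which also contains $x'_\alpha$. So the end at $\alpha$ is pending, $A'\psi-\psi\le-1$, and $G\ge0$.

(d) \emph{$x_\alpha,x_\beta\in\Theta_k$.} No child has a pending end. If one label is not moving, its position remains a vertex of $\Theta_k$. If both are moving, then $\theta$ is periodic, and $x_\alpha=x_\beta$ is its periodic preimage. In either case $\Theta_k$ does not separate $x'_\alpha,x'_\beta$. So $G\ge\Delta\ge0$.

Combining the four cases with \eqref{fatou} and \eqref{half}, we obtain
\[
\liminf\frac{m'(\Delta)}{\sigma}\ge2M+2\kappa\,(M-2M^+)\ge2M>0 .
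\]
By \eqref{compare}, $\lambda'>\lambda$ for arbitrarily small $t$. This contradicts optimality.
\end{proof}

\subsection{The value of an optimal leaf lands on $E$}

\begin{proposition}\label{lands}
If $\Theta_k$ is optimal, then $\tau^n\theta\in E$ for some $n$.
\end{proposition}

\begin{proof}
Since $\eps\circ\tau=\lambda\eps$ near $E$, it is enough to show that $\eps(\tau^n\theta)\to0$. Suppose that $\eps(\tau^n\theta)\ge\eta>0$ for infinitely many $n$. Fix $o\ne\theta$ and put $\varphi=\rho(o,\cdot)$.

For such an $n$, choose $w$ of length $n$ with $\theta\in I_w$, and $x_n\in I_w$ with $\tau^nx_n\in\operatorname{Far}(p_wo)$. By \eqref{similar} and \eqref{far},
\[
\varphi(x_n)-\varphi(\theta)\ge\eta\lambda^{-n},\qquad \rho(\theta,x_n)\le D\lambda^{-n}.
\]
By Proposition \ref{is-tip}, $\theta$ is a tip, so $x_n\to\theta$. Let $\theta'$ maximize $\varphi$ on the short arc between $\theta$ and $x_n$, and put $\gamma=\varphi(\theta')-\varphi(\theta)\ge\eta\lambda^{-n}$. For $x$ on this arc, \eqref{ptolemy} applied to $o,\theta,x,x_n$ gives
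\[
\rho(\theta,x)\le\varphi(x)-\varphi(x_n)+\rho(\theta,x_n)\le(1+D/\eta)\gamma .
\]
Hence $\Delta/\gamma$ is uniformly bounded. Pass to a subsequence on which $t=\theta'-\theta$ has constant sign and $m'\to m$.

Fix a pair of labels and let $t$ be small. If $\Theta_k$ separates $x_\alpha,x_\beta$, then by Lemma \ref{tips}(2) there is a fixed limb around $\theta$ containing neither $o$ nor the neighbors. By \eqref{limb} and Lemma \ref{rotate}(3), $\Delta(x'_\alpha,x'_\beta)=2\gamma$. Otherwise $\Theta_k$ does not separate $x'_\alpha,x'_\beta$ either, because the orbit of $\theta$ avoids the vertices. Then $\Delta(x'_\alpha,x'_\beta)\ge0$.

Now \eqref{fatou} gives $\liminf m'(\Delta)/\gamma\ge2M>0$. So $\lambda'>\lambda$ for arbitrarily small $t$, a contradiction.
\end{proof}

\subsection{Sliding along $E$ does not lower the entropy}

\begin{proposition}\label{slide}
Suppose that $\post(\Th)\setminus E$ is finite, and that $\theta$ is a tip with $\tau^n\theta\in E$. If $\theta'\ne\theta$ is close enough to $\theta$ and $\tau^n\theta'\in E$, then $\lambda'\ge\lambda$.
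\end{proposition}

\begin{proof}
We have
\[
\post(\Th')\subset\post(\Th)\cup E\cup\{\theta',\dots,\tau^{n-1}\theta'\}.
\]
The compact set $E$ and the orbit of $\theta$ contain no vertex. So there is $\eta>0$, independent of $\theta'$, such that each point of $\post(\Th')$ either belongs to $\Theta_k$ or is at distance at least $\eta$ from it.

Let $x,y\in\post(\Th')$. If $\Theta_k$ does not separate them, then $\Delta(x,y)\ge0$. If it does, then so does $\Theta'_k$, and the neighbors lie outside a fixed neighborhood of $\theta$. Lemmas \ref{rotate}(3) and \ref{height} then give $\Delta(x,y)=0$.

Thus $A'\rho\ge\lambda\rho$ on $\post(\Th')^2$. This set contains the children of all its elements, so $A'^j\rho\ge\lambda^j\rho$ on it for every $j$. Finally $\rho(\theta',\tau\theta')>0$, because $\theta'$ is not fixed and is a tip by Lemma \ref{tips}(1). Hence $\lambda'\ge\lambda$.
\end{proof}

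\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $U$ be an open neighborhood of $\Th$ in its stratum. Special majors are dense in $U$, and $h$ is continuous and non-negative. So we may assume that $h(\Th)=\sup_Uh>0$. Among the majors in $U$ at which this supremum is attained, choose one with the largest number of special leaves, and call it $\Th$ again. We show that it is special.

A leaf that is not special is not free: otherwise Lemma \ref{free} would let us rotate it to a special position within $U$. Hence every such leaf is optimal. Fix an extremal eigenmetric. By Propositions \ref{is-tip} and \ref{lands}, the value of each such leaf is a tip that lands on $E$. The other values have finite orbits, so $\post(\Th)\setminus E$ is finite.

Suppose that $\Theta_k$ is not special, and let $\tau^n\theta_k\in E$. By Lemma \ref{diam}(3), there are special angles $\theta'$ arbitrarily close to $\theta_k$ with $\tau^n\theta'\in E$. Proposition \ref{slide} gives a maximizer in $U$ with one more special leaf, which is a contradiction. This proves the first assertion.

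If $\Th$ is a local maximum, then the special majors near $\Th$ with entropy at least $h(\Th)$ are local maxima with entropy exactly $h(\Th)$. This gives (1) and (2), the last claim following from Theorem \ref{GT}.
\end{proof}

\section{The proofs of Theorems \ref{criterion} and \ref{sharp}}

\subsection{The strict local maxima}

\begin{proof}[\bf Proof of Theorem \ref{criterion}]
Let $\Th$ be a strict local maximum on its stratum. Then $h(\Th)>0$, and no leaf is free by Lemma \ref{free}. Take an extremal eigenmetric. By Propositions \ref{is-tip} and \ref{lands}, each value is a tip that lands on $E$, so its orbit avoids the vertices. By Proposition \ref{slide}, the point where it lands is isolated in $E$.

Conversely, assume the stated conditions. The values are tips by Lemma \ref{tips}(1). An isolated point of $E$ is special by Lemma \ref{diam}(3), and its image is isolated because $\eps\circ\tau=\lambda\eps$ near $E$. So each value lands on an isolated point $a$ of $E$ with $\tau^2a=a$.

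On a punctured neighborhood of $a$, the functions $\eps(x)$ and $\max_{[a,x]}\rho(a,\cdot)$ are continuous and positive, where $[a,x]$ is the short arc. Both are multiplied by $\lambda^2$ under $\tau^2$, so their ratio is bounded below. Lemma \ref{height} now gives a constant $c>0$ such that
\begin{equation}\label{drop}
\rho(y,\theta'_k)-\rho(y,\theta_k)\le-c\,\delta_k,\qquad \delta_k=\max_{[\theta_k,\theta'_k]}\rho(\theta_k,\cdot),
\end{equation}
whenever $y$ lies outside a given neighborhood of $\theta_k$ and $\theta'_k$ is close enough to $\theta_k$.

Let $\Th'\ne\Th$ run through a sequence converging to $\Th$ in the stratum, and put $\delta=\sum_k\delta_k>0$ and $\Delta=A'\rho-A\rho$. Passing to a subsequence, we assume that $\delta_k/\delta\to\kappa_k$ and that weights $m'$ converge in $\ell^1$ to $m$.

No position of $\Th$ is a vertex. So each pair of labels eventually has the same children for $\Th'$ as for $\Th$, and $m$ is a weight of $\Th$. As $\lambda>1$, it charges some separated pair, so its image is an eigenmeasure. Since no leaf is free, it gives a mass $M_k>0$ to the pairs separated by $\Theta_k$, for each $k$.

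Rotate the leaves one at a time and apply Lemma \ref{rotate}. We get $|\Delta|\le4d\delta$. By \eqref{drop}, each fixed pair of labels eventually satisfies $\Delta(x'_\alpha,x'_\beta)\le-2c\sum\delta_k$, the sum being over the leaves that separate $x_\alpha,x_\beta$. Hence
\[
\limsup m'(\Delta)/\delta\le-2c\sum_k\kappa_kM_k<0 .
\]
By \eqref{compare}, $\lambda'<\lambda$ eventually along the subsequence. Since the sequence was arbitrary, $\Th$ is a strict local maximum.
\end{proof}

\subsection{The examples}

\begin{proof}[\bf Proof of Theorem \ref{sharp}(1)]
Let $a=0$, or let $d$ be odd and $a=1/(2d-2)$. Put $b=a+1/2$. In the first case $\tau a$ and $\tau b$ are fixed points in $\{a,b\}$. In the second, $\{a,b\}$ is a cycle of period two. Let $\Th^a$ have the leaves $\{a\pm k/(2d)\}$, $1\le k<d$. It is one of the global maxima of \cite{K}, and it lies in the open stratum. Its values lie in $\{a,b\}$, and $\lambda(\Th^a)=d$.

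The function $\rho_0(x,y)=|\operatorname{dist}(x,a)-\operatorname{dist}(y,a)|$ is an eigenmetric of $\Th^a$. If $\rho$ is another one, then $F=\rho-2\rho(a,b)\rho_0$ vanishes on $\{a,b\}^2$. All $n$-th descendants of a pair, except the first and the last, lie in $\{a,b\}^2$. So $d^nF=A^nF$ is bounded, and $F=0$.

Let $\Th$ be close to $\Th^a$. By the remark after Proposition \ref{eigen}, all its eigenmetrics with supremum one are close to $2\rho_0$. So their sets $E$ are close to $\{a,b\}$. Since $E$ is forward invariant and $\tau$ is expanding, $E=\{a,b\}$. No leaf of $\Th$ is free: an eigenmeasure as in Definition \ref{def-free} would satisfy $m(A\chi)\le(d-1)m(\chi)$, whereas $\lambda>d-1$.

By Theorem \ref{criterion}, the strict local maxima near $\Th^a$ are exactly the majors whose values land on $\{a,b\}$ without meeting a vertex. These are dense. Indeed, if all values land on $\{a,b\}$ and have the same preperiod $N\ge1$, then no value is an iterated image of a value, so their orbits avoid the vertices.
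\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{sharp}(2)]
\emph{The case $d=3$.} Let $\Th$ have the leaves $\Theta_1=\{\frac19,\frac79\}$ and $\Theta_2=\{\frac{10}{27},\frac{19}{27}\}$, with values $\theta_1=\frac13$ and $\theta_2=\frac19$. The children of $(0,\frac13)$ are this pair and its reverse. So $\lambda\ge2$, and this remains true when $\Theta_2$ is slightly rotated. It suffices to prove that $\lambda'\le2$ for all $\Th'$ near $\Th$, since we then have an arc of local maxima.

Let $\rho$ be any eigenmetric of $\Th$. As $\theta_2$ is a vertex of $\Theta_1$, for all $y$ we have
\[
\lambda\rho(\theta_2,y)\le\rho(\theta_1,\theta_2)+\rho(\theta_2,\tau y)\le e(\theta_1)+e(\theta_2).
\]
Hence $e(\theta_2)\le e(\theta_1)$. Also $\lambda\rho(0,\theta_2)=\rho(0,\theta_1)\le e(\theta_1)$. Therefore
\[
\rho(\tau\theta_1,\theta_2)+e(\theta_2)\le\tfrac32e(\theta_1)<2e(\theta_1).
\]
By the remark after Proposition \ref{eigen}, the strict inequality persists for the eigenmetrics $\rho'$ of all nearby majors $\Th'$. The angle $\theta'_1$ lies between the two leaves, so at most one leaf separates it from a given point. It follows that
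\[
\lambda'e'(\theta'_1)\le\max_{k=1,2}\big(\rho'(\tau\theta'_1,\theta'_k)+e'(\theta'_k)\big)\le2e'(\theta'_1),
\]
and $\lambda'\le2$.

\emph{The case $d\ge4$.} We use a variant of the total separation of \cite{K}. Put $q=d-1$ and
\[
X=\Big\{\frac1q\sum_{j\ge1}\epsilon_jd^{-j}:\ \epsilon_j\in\{0,1\}\Big\}\subset[0,q^{-2}],\qquad X_k=\frac kq+X\quad(k\in\mathbb Z/q\mathbb Z).
\]
Then $\tau(X_k)=X_k\cup X_{k+1}$. For arbitrary $\xi_k\in X$, let
\[
\Theta_k=\{y_k,\ y_k+1/d\},\qquad y_k=\frac kq-\frac1{qd}+\frac{\xi_k}d .
\]
The arcs $[y_k,y_k+1/d]$ are pairwise disjoint. Since $q\ge3$, the $k$-th one contains $X_k$ in its interior. For this major and all nearby ones, a pair is separated by at most two leaves, so the entropy is at most $\log3$.

The value of $\Theta_k$ lies in $X_{k-1}$. A pair $(x,y)\in X_k\times X_l$ with $k\ne l$ has the three children $(\tau x,\theta_k)$, $(\theta_k,\theta_l)$ and $(\theta_l,\tau y)$. As $q\ge3$, each of them again joins two different sets $X_j$. Hence $h=\log3$, and every choice of $(\xi_k)\in X^q$ gives a local maximum.
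\end{proof}

\end{document}
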